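# Activation energy for noise-induced switching of the vortex polarization in weakly anisotropic two-dimensional easy-plane magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonplanar vortex of the classical two-dimensional easy-plane Heisenberg model has two polarizations, and thermal noise induces transitions between them. The transition rate has been calculated by taking the planar vortex as the saddle point. We determine the activation energy of the full many-spin model for weak anisotropy $\delta$, with no ansatz for the core or for the transition path. It lies below $4\pi J$ by an amount proportional to $\delta^{1/3}$, and we obtain the coefficient exactly. The transition proceeds by nucleation of a small skyrmion inside the vortex. Since the excess energy of the planar vortex diverges in this limit, the planar saddle gives a rate which is exponentially too small.

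## I. Introduction

Many layered magnets and thin magnetic films are described by the classical 2D Heisenberg model with easy-plane anisotropy $\delta=1-\lambda$. For $\lambda$ above a threshold $\lambda_c$ the vortices of this model are nonplanar [1]: the spins in the core point either above or below the easy plane. This polarization fixes the sense of the gyrotropic motion of the vortex. It is conserved in the continuum, but not on a lattice.

Gaididei, Kamppeter, Mertens and Bishop [2] calculated the rate of thermally induced switching from Langer's theory [3]. For weak damping and a core of four spins they found

$$\kappa=\frac{2J}{\pi}\sqrt{\lambda^2-\lambda_c^2}\;e^{-(E_{in}-E_{out})/T},\tag{1}$$

where $E_{in}$ and $E_{out}$ are the energies of the planar and the nonplanar vortex. Eq. (1) agrees rather well with their simulations at $\lambda=0.9$. It rests on the assumption that the planar vortex is the lowest saddle point between the two polarizations. Three lines of work bear on this assumption.

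(1) *Topological estimates.* A reversal changes the skyrmion number by one. This suggests a threshold equal to the Belavin–Polyakov energy $4\pi J$ [4,5]. Micromagnetic calculations support this value, but depend on the discretization [6,7].

(2) *Lattice skyrmions.* A skyrmion of radius $\rho$ on the square lattice has the energy $4\pi J-2\pi J/(3\rho^2)+\dots$ [8]. Heil, Rosch and Masell [9] balanced this lattice term against the Dzyaloshinskii–Moriya energy to estimate the collapse barrier of chiral skyrmions.

(3) *Continuum theory.* Brezis and Coron [10] showed that a small skyrmion can be inserted into a nonconstant harmonic map at a cost below $4\pi J$. The axially symmetric easy-plane vortex is known to be a local minimum of the energy [11,12].

To our knowledge, there is no lower bound on the vortex switching barrier which holds for all paths of the many-spin model, and the approach of the barrier to $4\pi J$ has not been determined. We prove that for a sample of radius $L$, containing any fixed number of core radii,

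$$\lim_{T\to0}\,(-T\ln\kappa)=\Delta E=4\pi J-2\pi J\,(6b/L)^{2/3}+o(L^{-2/3}).\tag{2}$$

The constant $b$ is determined by the gradient of the static continuum vortex, and $L^{-2/3}$ is proportional to $\delta^{1/3}$.

In section II we define the model and state the result precisely. In section III we derive matching lower and upper bounds for the barrier, and in section IV we relate it to the rate. In section V we give, in closed form, a complete reversal path for the axially symmetric vortex.

## II. Hamiltonian and the Fokker-Planck equation

We consider unit spins $S_j$ on the sites $j\in(\mathbb Z+\frac12)^2$ with

$$H=-J\sum_{\langle jk\rangle}\left(S^x_jS^x_k+S^y_jS^y_k+\lambda S^z_jS^z_k\right).\tag{3}$$

Each bond is counted once, and from now on $J=1$. To keep the vortex in the sample, the spins with $|j|\ge L-2$ are frozen at the values $g(j)$, where $g(x)=(x/|x|,0)$. All other spins are free. The core radius is $r_v=(4\delta)^{-1/2}$. We study the limit

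$$L\to\infty,\qquad \alpha=4\delta L^2=(L/r_v)^2\ \text{ fixed}.$$

Any $\alpha\ge0$ is allowed, and constants $C$ may depend on it.

As in [2], the free spins obey the Stratonovich equation

$$\frac{dS_j}{dt}=-S_j\times\Big(\frac{\partial H}{\partial S_j}+h_j(t)\Big)+\gamma\,S_j\times\Big(S_j\times\frac{\partial H}{\partial S_j}\Big),\tag{4}$$

with damping $\gamma>0$ and independent white noises of strength $2\gamma T$. The Fokker-Planck equation has the stationary solution $\mathcal P\propto e^{-H/T}$. Its backward operator, on the product of the unit spheres, is

$$\mathcal Lf=T\,\mathcal P^{-1}\operatorname{div}\big[\mathcal P\,(\gamma+\mathcal J)\nabla f\big],\tag{5}$$

where $\mathcal J$ acts as $-S_j\times$ on the tangent plane of each spin.

Let us rescale lengths so that the sample is the unit disc $\Omega$ and the lattice constant is $a=1/L$. We cut every plaquette along a parallel diagonal and denote by $If$ the piecewise linear interpolation of the site values $f_j$. We put $D(f)=\frac12\int_{\mathbb R^2}|\nabla f|^2$, and write $D_\Omega$ for the integral over $\Omega$. Then $D(If)=\frac12\sum_{\langle jk\rangle}|f_j-f_k|^2$, and on each triangle

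$$0\le I(|f|^2)-|If|^2\le Ca^2|\nabla If|^2.\tag{6}$$

The anisotropy energy equals $2\delta\sum_j(S^z_j)^2-\delta D(IS^z)$. Hence, with a suitable additive constant in $H$, configurations of bounded energy satisfy

$$H(S)=E(IS)+O(a^2),\qquad E(v)=\frac12\int_\Omega\big(|\nabla v|^2+\alpha v_z^2\big).\tag{7}$$

Let $H_0$ be the minimum of $H$. Let $E_0$ be the minimum of $E$ over unit vector fields equal to $g$ on $\partial\Omega$. Such fields are always continued by $g$ outside $\Omega$. The minimizers of $E$ are smooth up to the boundary and form a compact set in $C^1(\overline\Omega)$ [13]. They solve

$$-\Delta U+\alpha U_ze_z=\Lambda_UU,\qquad \Lambda_U=|\nabla U|^2+\alpha U_z^2.\tag{8}$$

Replacing $U_z$ by $|U_z|$ gives another minimizer. By the strong maximum principle, $U_z$ therefore either has no zero in $\Omega$ or vanishes identically. The second case is excluded because $g$ has winding number one. Thus the topological charge

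$$Q(U)=\frac1{4\pi}\int U\cdot(\partial_1U\times\partial_2U)\tag{9}$$

equals $\pm\frac12$, with the sign of $U_z$. This sign is the polarization. We define

$$b=\tfrac12\max\,|\partial_1U-U\times\partial_2U|>0,\tag{10}$$

where the maximum runs over $\overline\Omega$ and over the minimizers with $Q=\frac12$. For an axially symmetric vortex, $b$ is the slope of the polar angle at the center (section V).

We also need the Belavin–Polyakov skyrmion of radius $\varepsilon$ and center $x_0$. With $r=|x-x_0|$ it is

$$n=\frac{\big(2\varepsilon(x-x_0),\;r^2-\varepsilon^2\big)}{r^2+\varepsilon^2},\qquad \mu=|\nabla n|^2=\frac{8\varepsilon^2}{(r^2+\varepsilon^2)^2}.\tag{11}$$

It satisfies $-\Delta n=\mu n$, $D(n)=4\pi$ and $Q(n)=-1$. Its derivatives obey $|\nabla^kn|\le C_k\,\varepsilon/(\varepsilon+r)^{k+1}$ for $k\ge1$.

We define the charge of a lattice configuration by coarse graining, as one does for the degree of discontinuous maps [14]. Let

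$$\bar f(x_0)=\frac1{8\pi}\int\mu f,\qquad\text{with }\ \varepsilon=\varepsilon_*=(6b)^{-1/3}a^{2/3},\tag{12}$$

and let $v=IS$. On the circle $|x|=2$ the field $\bar v$ is close to $g$. If $\bar v$ has no zero in $|x|\le2$, we join the boundary values of $\bar v/|\bar v|$ to $g$ along short arcs and call the resulting charge $Q(S)\in\mathbb Z+\frac12$. It is locally constant in $S$. We denote by $Z$ the closed set of configurations for which $\bar v$ has a zero in $|x|\le 2$.

The initial and final states of the transition are

$$\mathcal A=\{Q=\tfrac12,\ H\le H_0+\sqrt a\},\qquad \mathcal B=\{Q=-\tfrac12,\ H\le H_0+4\pi-\sqrt a\}.\tag{13}$$

If one of these two energy levels is critical, we shift it slightly. The barrier $\Delta E$ is the infimum of $\max H-H_0$ over all continuous paths from $\mathcal A$ to $\mathcal B$. The rate $\kappa$ is the long-time number of passages from $\mathcal A$ to $\mathcal B$, divided by the time during which $\mathcal A$ was the set last visited.

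Our result has three parts, valid for every $\alpha\ge0$ and all sufficiently large $L$.

i) The charge is defined whenever $H\le H_0+4\pi-\sqrt a$, and every lattice ground state has $Q=\pm\frac12$.

ii) The barrier is

$$\Delta E=4\pi-2\pi(6ba)^{2/3}+o(a^{2/3}).\tag{14}$$

For $\alpha>0$ the correction term equals $2\pi(12b/\sqrt\alpha)^{2/3}\delta^{1/3}$.

iii) For every damping $\gamma>0$,

$$\lim_{T\to0}T\ln\kappa=-\Delta E.\tag{15}$$

## III. Energy barrier

To prove a statement about the limit $a\to0$, it suffices to prove it along a subsequence of any given sequence. We pass to subsequences without further comment.

### A. Skyrmion on the lattice

Let $\rho=\varepsilon/a$, and let $x_j$ be the position of site $j$ relative to $x_0$ in lattice units. The formula for the chordal distance on the sphere, followed by Feynman's parametrization, gives

$$D(In)=\sum_{\langle jk\rangle}\frac{2\rho^2}{(\rho^2+|x_j|^2)(\rho^2+|x_k|^2)}=\sum_{i=1}^2\sum_j\int_0^1\frac{2\rho^2\,dt}{\big[\rho^2+t(1-t)+|x_j+te_i|^2\big]^2}.\tag{16}$$

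By Poisson summation, the sum over $j$ equals the integral over the plane up to terms exponentially small in $\rho$. For any center we thus recover the result of [8],

$$D(In)=4\pi-\frac{2\pi}{3\rho^2}+O(\rho^{-4}).\tag{17}$$

Now let $x_0$ be the center of a plaquette. If we omit $t(1-t)$ in (16), the $t$-integral and the sum along $e_i$ combine into an integral over a line. Hence, for every $\rho>0$,

$$D(In)<2\pi\rho^2\sum_{k\in\mathbb Z+1/2}(\rho^2+k^2)^{-3/2}=4\pi\Big[1+2\sum_{l\ge1}(-1)^l\,2\pi l\rho\,K_1(2\pi l\rho)\Big]<4\pi.\tag{18}$$

The last step holds because the function $sK_1(s)$ is positive and decreasing. Moreover, $D(In)$ is continuous in $\rho$ and tends to zero as $\rho\to0$.

### B. Subtraction of the vortex

Let $S$ be configurations of bounded energy such that $v=IS$ converges in $L^2(\Omega)$ to a minimizer $V$ of $E$. We show that there are unit fields $Y$ with boundary value $g$, converging to $V$ in $C^1(\overline\Omega)$, such that

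$$H(S)\ge E_0+D(v-Y)-O(a^2).\tag{19}$$

Neither uniqueness nor nondegeneracy of $V$ is needed.

Let $\Pi_Y$ be the projection orthogonal to $Y$, and let $K>\max\Lambda_V$ be a constant. We determine $Y$ from the equation of the proximal (Moreau–Yosida) regularization of $E$,

$$\Pi_Y\big(-\Delta Y+\alpha Y_ze_z-Kv\big)=0.\tag{20}$$

For $v=V$ this is solved by $Y=V$. The linearization in $Y$ is an elliptic operator on tangent fields $\xi$ vanishing on $\partial\Omega$, with the quadratic form

$$\int_\Omega\big(|\nabla\xi|^2+\alpha\xi_z^2+(K-\Lambda_V)|\xi|^2\big).$$

This form is positive, so the operator is an isomorphism from $W^{2,4}\cap H^1_0$ to $L^4$. Since $|v|\le1$, we have $v\to V$ in $L^4$. The implicit function theorem therefore gives solutions $Y\to V$ in $W^{2,4}\subset C^1$.

Eq. (20) can be written as $-\Delta Y+\alpha Y_ze_z=\Lambda_YY+K\Pi_Yv$. We put $w=v-Y$ and $t=Y\cdot v$, and expand the quadratic functional $E$ about $Y$. On $\partial\Omega$ and outside we have $w=Ig-g$, which contributes $O(a^2)$. Further, $|\Pi_Yv|^2=|v|^2-t^2$, and $\int_\Omega(1-|v|^2)=O(a^2)$ by (6). Thus

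$$E(v)-E(Y)\ge D(w)+\int_\Omega\big[K(1-t^2)-\Lambda_Y(1-t)\big]-O(a^2).\tag{21}$$

Where $t\ge0$ we have $1-t\le1-t^2$. To control the remaining set, we apply the inequality $\|f\|_{L^2}\le C\|\nabla f\|_{L^1}$ to $f=\min\{(\frac12-t)_+,\frac12\}$, which vanishes on $\partial\Omega$. This gives

$$|\{t\le0\}|\le C\,\|\nabla t\|_{L^2(\Omega)}^2\;|\{0<t<\tfrac12\}|\le C\int_\Omega(1-t^2).$$

Hence $\int_\Omega(1-t)\le C_1\int_\Omega(1-t^2)$. For small $a$, the constant $C_1$ depends only on $V$ and the energy bound, and not on $K$. If we choose $K>(C_1+1)(\max\Lambda_V+1)$, the integral in (21) is nonnegative. Eq. (19) follows from (7) and $E(Y)\ge E_0$.

Let us apply this to the lattice ground states. Evaluating a minimizer of $E$ at the free sites gives $H_0\le E_0+O(a)$. By (6), (7) and lower semicontinuity, the interpolated ground states then converge to a minimizer $V$. Eq. (19) yields

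$$H_0=E_0+O(a),\qquad D(v-Y)=O(a).\tag{22}$$

The Hölder and Sobolev inequalities, with exponent 8, give for any bounded field $f$

$$\sup_{|x|\le2}|\bar f|\le C\varepsilon_*^{-1/4}\Big(D(f)^{1/2}+\sup_{2<|x|<3}|f|\Big)+C\varepsilon_*^2\sup|f|.\tag{23}$$

Taking $f=v-Y$, we see that $\bar v\to V$ uniformly. The lattice ground states therefore have $Q=\pm\frac12$. Both signs occur, by the reflection $S^z\to-S^z$.

### C. Configurations at which the charge changes

We now consider configurations $S\in Z$ with $H(S)\le H_0+4\pi$. Let $\bar v(x_0)=0$, and let $n$ be centered at $x_0$. In this subsection $\varepsilon=\varepsilon_*$, so that $a^2/\varepsilon^2=6b\varepsilon$ and $a=o(\varepsilon)$.

Under the conformal map $n$, the quantity $\|f\|^2=\frac12\int\mu|f|^2$ becomes the squared $L^2$ norm on the unit sphere, and $D$ becomes the Dirichlet energy there. We expand in spherical harmonics,

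$$f=\bar f(x_0)+An+f_2,$$

where $A$ is a $3\times3$ matrix and $f_2$ contains the harmonics of order two and higher. Then

$$D(f)=\|f-\bar f(x_0)\|^2+D(f_2)-\|f_2\|^2,\qquad \|f_2\|^2\le\tfrac13D(f_2).\tag{24}$$

Bounding the energy of a map with zero mean in this way is Hersch's device [15]. We will use two simple estimates. By (6), $\|v\|^2=4\pi-O(\varepsilon)$. For a bounded Lipschitz field $W$, the difference $W'=W-\bar W(x_0)$ obeys $\|W'\|^2=O(\varepsilon^2|\ln\varepsilon|)$.

*(1) The background is a minimizer.* Let $V$ be the weak limit of $v$ in $H^1(\Omega)$. It is a unit field with boundary value $g$. For any fixed Lipschitz field $W$ equal to $g$ outside $\Omega$, Eq. (24) gives

$$D(v-W)\ge\|v-W'\|^2=4\pi-o(1).$$

We expand the left side, let $a\to0$, and then let $W\to V$ in $H^1(\Omega)$. The result is $\liminf D_\Omega(v)\ge D_\Omega(V)+4\pi$. Hence $E(V)\le E_0$, and $V$ is a minimizer.

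Subsection B now supplies the fields $Y$. By (19) and (22), the difference $w=v-Y$ has $D(w)\le4\pi+O(a)$.

*(2) The remainder is a skyrmion.* We write $w-\bar w(x_0)=v-Y'=An+w_2$. From (24) we obtain $D(w)\ge4\pi-O(\varepsilon|\ln\varepsilon|)+\frac23D(w_2)$. Therefore

$$D(w_2)=O(\varepsilon|\ln\varepsilon|),\qquad\|v-An\|\to0.\tag{25}$$

Since $|v|^2\to1$ in the mean with weight $\mu$, it follows that $A^TA\to1$. So $A$ converges to an orthogonal matrix $A_*$.

Suppose that $x_0$ lay outside $\Omega$, or within $O(\varepsilon)$ of $\partial\Omega$. Then $v$ would be almost constant on a disc of radius $\varepsilon$ at a distance $O(\varepsilon)$ from $x_0$, which contradicts (25). Hence $x_0\in\Omega$ and $\operatorname{dist}(x_0,\partial\Omega)/\varepsilon\to\infty$. We denote the limit of $x_0$ by $x_*$.

*(3) The energy to order $\varepsilon$.* Let $d_j=S_j-An(j)$, where $n(j)$ is the value of $n$ at site $j$. Put

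$$z=Id-Y'=w_2+A(n-In).$$

Then $w=AIn+z$ up to a constant, and so

$$D(w)=\Big[D(AIn)+\int\nabla(AIn)\cdot\nabla Id\Big]-\int\nabla(AIn)\cdot\nabla Y+D(z).\tag{26}$$

The lattice Laplacian satisfies $-\Delta_an=\mu n+R$, with $|R|\le C(a/\varepsilon)^2\mu=O(\varepsilon)\mu$. We sum by parts and use $|An+d|^2=1$ at the sites. The bracket in (26) becomes

$$\frac{a^2}2\sum_j\Big[\mu\,(1-|d|^2)+AR\cdot An+2AR\cdot d\Big].\tag{27}$$

Because $|n-In|=O(\varepsilon)$, the harmonics of $z$ of order zero and one have norm $O(\varepsilon)$. Thus $\|z\|^2\le\frac13D(z)+O(\varepsilon^2)$. The weight $\mu$ changes by a factor $1+o(1)$ between neighboring sites. Using (6) we therefore find

$$\frac{a^2}2\sum_j\mu|d|^2\le(1+o(1))\,\|z+Y'\|^2+Ca^2\!\int\mu|\nabla Id|^2\le\Big(\frac23+o(1)\Big)D(z)+o(\varepsilon).$$

So the term $D(z)$ in (26) absorbs the negative term in (27). We also have $D(z)\to0$, by (25) and $D(n-In)=O(a^2/\varepsilon^2)$. Consequently the last term of (27) contributes $o(\varepsilon)$. Since $A^TA\to1$, the remaining terms give

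$$\frac{a^2}2\sum_j(\mu+R\cdot n)+o(\varepsilon)=D(In)+o(\varepsilon).$$

It remains to evaluate the interaction term in (26). The fields $Y$ are uniformly Lipschitz and $\int|\nabla(In-n)|=O(a)$. The integral therefore equals $\int\mu\,An\cdot(Y-Y(x_0))+O(a)$. We substitute $x=x_0+\varepsilon\xi$ and use dominated convergence, together with

$$\int\frac{16\,\xi_i\xi_k}{(1+|\xi|^2)^3}\,d^2\xi=4\pi\delta_{ik}.$$

The component $n_z$ drops out by parity, and we obtain

$$\int\mu\,An\cdot Y=4\pi\varepsilon\tau+o(\varepsilon),\qquad\tau=\sum_{i=1}^2A_*e_i\cdot\partial_iV(x_*).\tag{28}$$

Collecting the terms and using (17), (19) and (22), we arrive at

$$H(S)-H_0\ge4\pi-\frac{2\pi a^2}{3\varepsilon^2}-4\pi\varepsilon\tau+o(\varepsilon).\tag{29}$$

Since $\varepsilon=o(\sqrt a)$, this completes the proof of statement i).

*(4) The neighboring charges.* Let $N(\xi)=\bar n(x_0+\varepsilon\xi)$. Then $N(0)=0$, and $N\to e_z$ at infinity. Differentiation under the integral gives $\partial_iN_k(0)=c\,\delta_{ik}$ for $i,k=1,2$, with $c>0$. Moreover $N_z>0$ for $\xi\ne0$, because $1-N_z$ is a convolution of two radially decreasing functions.

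We apply (23) to $f=w-A(n-e_z)$, which differs from $w_2$ by a constant. With (25) this gives, uniformly in $|x|\le2$,

$$\bar v=V+A_*\big(N(\xi)-e_z\big)+o(1).\tag{30}$$

At $x=x_0$ we read off $A_*e_z=V(x_*)$. Furthermore $\bar v\to A_*N$ in $C^1$ on bounded sets of $\xi$. This follows from (25), since the averaging kernel and its $\xi$-derivatives are bounded by $C\mu$ there.

Choose a small disc about $\xi=0$ in which every map $C^1$-close to $(N_x,N_y)$ has exactly one zero. Let $\chi(\xi)$ be a smooth bump function which is positive exactly in this disc. Take a configuration $\tilde S\notin Z$ sufficiently close to $S$. The component of its averaged field orthogonal to $A_*e_z$ has exactly one zero in the disc. Let $s=\pm1$ be the sign of the parallel component at that zero.

Gradually adding $s\chi A_*e_z$ to the averaged field creates no zero. The resulting field is uniformly close to

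$$V+A_*(N+s\chi e_z-e_z),$$

which is bounded away from zero. For $s=+1$, the field $N+s\chi e_z$ lies in the upper half space and carries no charge. For $s=-1$, it points along $-e_z$ only at $\xi=0$, with the same orientation as $n$, so it has charge $-1$. Hence

$$Q(\tilde S)=Q(V)\qquad\text{or}\qquad Q(\tilde S)=Q(V)-\det A_*.\tag{31}$$

### D. Lower bound

Consider a path from $\mathcal A$ to $\mathcal B$. We may assume that $H\le H_0+4\pi$ along it. We assign a sign to each configuration: the sign of $Q$ outside $Z$, and the sign of $\sum_jS_j^z$ on $Z$. This sign is different at the two ends of the path. It is therefore discontinuous at some configuration $S$ of the path, and $S$ must belong to $Z$.

Subsection C applies to $S$. We have $a^2\sum_jS_j^z\to\int_\Omega V_z$, which is nonzero and has the sign of $Q(V)$. By reflection we may take $Q(V)=\frac12$. All configurations of $Z$ near $S$ then have the positive sign. The discontinuity means that there are configurations outside $Z$, arbitrarily close to $S$, with $Q<0$. By (31) this requires $\det A_*=1$.

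Thus $A_*e_2=V(x_*)\times A_*e_1$, and

$$\tau=A_*e_1\cdot(\partial_1V-V\times\partial_2V)(x_*)\le2b.$$

Inserting this and $\varepsilon=\varepsilon_*$ into (29), we obtain $\Delta E\ge4\pi-2\pi(6ba)^{2/3}+o(a^{2/3})$.

### E. Upper bound

We insert a skyrmion in the manner of [10] and follow it down to zero radius. Let $U$ be a smooth solution of (8) with boundary value $g$. Let $x_0$ be a plaquette center which stays at a positive distance from $\partial\Omega$, and let $A$ be a rotation with $Ae_z=U(x_0)$. Suppose that, for small $\varepsilon$, we have unit fields with boundary value $g$ of the form

$$u_\varepsilon=U+A(n-e_z)+z,\qquad|z|\le C\varepsilon,\quad|\nabla z|\le\frac{C\varepsilon}{\varepsilon+r},\quad|\nabla^2z|\le\frac Cr.\tag{32}$$

We claim that their values at the free sites have the energy

$$H(u_\varepsilon)=E(U)+D(In)-4\pi\varepsilon\tau+O\big(a+\varepsilon^2|\ln\varepsilon|\big),\qquad\tau=\sum_{i=1}^2Ae_i\cdot\partial_iU(x_0),\tag{33}$$

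uniformly in $\varepsilon$, including $\varepsilon<a$.

Let us first compute the continuum energy. For $w=u_\varepsilon-U$ we have $U\cdot w=-|w|^2/2$. Eq. (8) then gives $E(u_\varepsilon)-E(U)=D_\Omega(w)+O(\int_\Omega|w|^2)$. Both $\int_\Omega|w|^2$ and $D_\Omega(z)$ are $O(\varepsilon^2|\ln\varepsilon|)$. An integration by parts yields

$$E(u_\varepsilon)-E(U)=4\pi+\int_\Omega\mu\,An\cdot z+O(\varepsilon^2|\ln\varepsilon|).$$

Put $y=u_\varepsilon-An=U-U(x_0)+z$. Then $|y|\le C(\varepsilon+r)$ and $An\cdot y=-|y|^2/2$, so that $\int_\Omega\mu\,An\cdot y=O(\varepsilon^2|\ln\varepsilon|)$. To this accuracy we may therefore replace $z$ by $U(x_0)-U$ in the integral. Taylor expansion, with the moment used for (28), gives the value $-4\pi\varepsilon\tau$.

Next we pass to the lattice, writing $u_\varepsilon=An+y$. We have $|\nabla y|\le C$ and $|\nabla^2y|\le C/r$. For $r>3a$ it follows that

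$$|\nabla(Iy-y)|\le\frac{Ca}{r},\qquad|\nabla(In-n)|\le\frac{Ca\varepsilon}{(\varepsilon+r)^3}.$$

In the disc $r<3a$, the integrals of $|\nabla n|$ and $|\nabla In|$ are $O(a)$. Hence interpolation changes all exchange terms containing $y$ by $O(a)$. The anisotropy term, the frozen rim and the tail of $n$ outside $\Omega$ also give errors $O(a)$. The only other change is that $D(n)$ is replaced by $D(In)$. This proves (33).

Now fix a small $\eta>0$. By (10) we can choose a minimizer $U$ with $Q=\frac12$, a center $x_0$ and a rotation $A$ such that $\tau\ge2b-\eta$. Since $U_z\geq0$ and $U_z(x_0)>0$, the shortest rotation $O(x)$ from $U(x_0)$ to $U(x)$ depends smoothly on $x$.

Let $\tilde n$ be the field (11) with $\varepsilon$ replaced by $\varepsilon\chi(x)$, where $\chi$ is a smooth cutoff supported in $\Omega$ and equal to one near $x_0$. We put $u_\varepsilon=O(x)A\tilde n$. This has the form (32) with

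$$z=(O-1)A(\tilde n-e_z)+A(\tilde n-n).$$

Choose $\varepsilon_0$ so small that the logarithmic error in (33) is less than $4\pi\eta\varepsilon$ for $\varepsilon\le\varepsilon_0$. With (22) we obtain

$$H(u_\varepsilon)-H_0\le D(In)-8\pi(b-\eta)\,a\rho+O(a),\qquad0<\varepsilon\le\varepsilon_0.\tag{34}$$

No site lies at $x_0$, so the lattice configurations depend continuously on $\varepsilon\in[0,\varepsilon_0]$. The path starts at $U$, which belongs to $\mathcal A$. It ends at the fixed smooth field $u_{\varepsilon_0}$, which has charge $\frac12-1$. By (34) the energy of this field is a fixed amount below $H_0+4\pi$, so it belongs to $\mathcal B$.

For bounded $\rho$, Eq. (18) keeps the right side of (34) a fixed amount below $4\pi$. For large $\rho$ we use (17) and

$$\min_{\rho>0}\Big(\frac{2\pi}{3\rho^2}+8\pi ba\rho\Big)=2\pi(6ba)^{2/3},\qquad\text{attained at }\rho=(6ba)^{-1/3}.\tag{35}$$

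Letting $a\to0$ and then $\eta\to0$ gives the upper bound in (14). This completes the proof of statement ii).

## IV. Switching rate

We now fix a large $L$ and let $T\to0$. The sets $\mathcal A$ and $\mathcal B$ are disjoint and have smooth boundaries. Let $q$ solve $\mathcal Lq=0$ outside them, with $q=0$ on $\mathcal A$ and $q=1$ on $\mathcal B$. According to transition path theory [16], which does not require detailed balance, the long-time number of passages from $\mathcal A$ to $\mathcal B$ per unit time is

$$\nu=\gamma T\int|\nabla q|^2\,\mathcal P.\tag{36}$$

The fraction of time during which $\mathcal A$ was the set last visited lies between $\mathcal P(\mathcal A)$ and 1. Since $\mathcal A$ contains a neighborhood of a ground state, $T\ln\mathcal P(\mathcal A)\to0$. It is therefore sufficient to estimate $\nu$. We also use that $T\ln\int e^{-H/T}\to-H_0$.

For the lower bound, take a smooth path from the interior of $\mathcal A$ to the interior of $\mathcal B$, and a thin tube around it in which $H\le H_0+\Delta E+\eta$. Along each line of the tube, $q$ changes by one. By the Cauchy–Schwarz inequality, the integral of $|\nabla q|^2$ over the tube is bounded below independently of $T$. Hence $\liminf T\ln\nu\ge-\Delta E-\eta$.

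For the upper bound we use a sector estimate, as in [17]. Let $f$ be a smooth function equal to 0 on $\mathcal A$ and to 1 on $\mathcal B$. We multiply $\mathcal Lq=0$ by $(q-f)\mathcal P$ and integrate. By (5) and the antisymmetry of $\mathcal J$,

$$\gamma\int|\nabla q|^2\,\mathcal P=\int(\gamma+\mathcal J)\nabla q\cdot\nabla f\;\mathcal P.$$

The Cauchy–Schwarz inequality then gives

$$\int|\nabla q|^2\,\mathcal P\le(1+\gamma^{-2})\int|\nabla f|^2\,\mathcal P.\tag{37}$$

For small $\eta$, the set $\{H\le H_0+\Delta E-\eta\}$ contains $\mathcal A$ and $\mathcal B$. It has finitely many components because $H$ is analytic, and none of them meets both $\mathcal A$ and $\mathcal B$. We can therefore choose $f$ independent of $T$ and constant near each component. Then (37) gives $\limsup T\ln\nu\le-\Delta E+\eta$. This proves statement iii).

Let us compare with Eq. (1). The least energy of a planar configuration with our boundary values is $\pi\ln L+O(1)$ [18], whereas $H_0$ remains bounded. For $\alpha>0$ this means

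$$E_{in}-E_{out}=\frac\pi2\ln\frac1\delta+O(1),\qquad\text{while}\qquad\Delta E<4\pi.\tag{38}$$

For weak anisotropy the planar vortex is thus not the transition state. A rate built on it is too small by the factor $\exp[-(E_{in}-E_{out}-\Delta E+o(1))/T]$ as $T\to0$. This conclusion does not depend on how many spins are used for the prefactor.

## V. Reversal path for the symmetric vortex

The path of section III E ends soon after the charge has changed. For the axially symmetric vortex we can give a path which leads all the way to the mirror image.

For every $\alpha>0$, Eq. (8) has exactly one solution $U=(\sin\theta(r)\,x/r,\ \cos\theta(r))$ with $r=|x|$, $\theta(0)=0$, $\theta(1)=\pi/2$ and $U_z>0$ in $\Omega$. Its profile is increasing, and it is a local minimizer of $E$ [11,12]. For $\alpha=0$ the profile is $\theta=2\arctan r$. The radial equation is

$$\theta''+\frac{\theta'}r+\Big(\alpha-\frac1{r^2}\Big)\sin\theta\cos\theta=0.$$

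The quantity in (10) is $|\partial_1U-U\times\partial_2U|=\theta'+r^{-1}\sin\theta=:G$. The radial equation gives

$$G'=-\frac{1-\cos\theta}{r}\,G-\alpha\sin\theta\cos\theta\le0.$$

Hence the maximum of $G/2$ is $\theta'(0)$.

We center $n$ at the origin, denote in-plane components by $\parallel$, and define

$$W_\varepsilon=\frac{(U_\parallel+n_\parallel,\ U_zn_z)}{1+U_\parallel\cdot n_\parallel},\qquad0<\varepsilon<\infty.\tag{39}$$

The vectors $U_\parallel$ and $n_\parallel$ point in the same direction. Therefore $W_\varepsilon$ is a unit field with boundary value $g$. On the lattice it runs continuously from $U$ at $\varepsilon=0$ to the mirror image of $U$ at $\varepsilon=\infty$.

Its continuum energy can be found exactly. Let $\varphi$, $\omega$ and $\psi$ be the latitudes of $U$, $n$ and $W_\varepsilon$, and let a dot denote $d/d\ln r$. We put $c=\cos\varphi\cos\omega$ and $\sigma=\sin\omega/(1+c)$. Then $\dot\omega=\cos\omega$, and

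$$\sin\psi=\sigma\sin\varphi,\qquad\cos\psi=\frac{\cos\varphi+\cos\omega}{1+c},\qquad\dot\psi=\sigma\dot\varphi+\frac{\sin\varphi\cos\omega}{1+c}.$$

These relations imply

$$\dot\psi^2+\cos^2\psi=2\cos^2\omega+\sigma^2(\dot\varphi^2+\cos^2\varphi)-2\,\frac{d(c\sigma)}{d\ln r}.\tag{40}$$

Indeed, after multiplication by $(1+c)^2$ both sides equal

$$\sin^2\omega\,(\dot\varphi^2+\cos^2\varphi)+2\sin\omega\cos\omega\sin\varphi\,\dot\varphi+2\cos^2\omega+2c.$$

We integrate (40) over the disc, using $\sigma=(1-\varepsilon)/(1+\varepsilon)$ at $r=1$. Since $|\sigma|\le1$, we obtain

$$E(W_\varepsilon)=\frac{4\pi}{1+\varepsilon}+\frac12\int_\Omega\sigma^2\big(|\nabla U|^2+\alpha U_z^2\big)\le E(U)+\frac{4\pi}{1+\varepsilon}.\tag{41}$$

For $\varepsilon\ge\varepsilon_0$ the fields $W_\varepsilon$ are bounded in $C^2$, so that $H(W_\varepsilon)=E(W_\varepsilon)+O(a)$. By (41), this part of the path stays a fixed amount below $E(U)+4\pi$.

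For $\varepsilon\le\varepsilon_0$ we write (39) as $F(U,n)$. Then $F(U,e_z)=U$ and $F(e_z,n)=n$, and therefore

$$z=W_\varepsilon-U-(n-e_z)=F(U,n)-F(U,e_z)-F(e_z,n)+F(e_z,e_z).$$

This mixed difference is a bilinear expression in $U-e_z$ and $n-e_z$ with smooth coefficients. As $|U-e_z|\le Cr$, it satisfies (32) with $A=1$. Eqs. (33), (17), (18) and (35) now give, for every $\alpha$,

$$\max_\varepsilon H(W_\varepsilon)-H(U)=4\pi-2\pi\big(6\theta'(0)\,a\big)^{2/3}+o(a^{2/3}).\tag{42}$$

Suppose that the symmetric vortex and its mirror image are the only minimizers of $E$. Then $b=\theta'(0)$, and the path (39) is optimal to this order. Eqs. (14) and (15) then remain true when $\mathcal B$ is replaced by the mirror image of $\mathcal A$.

This supposition holds for $\alpha=0$, where the minimizers are the two conformal hemispheres. In that case $b=2$ and

$$\Delta E=4\pi J-2\pi J\,(12/L)^{2/3}+o(L^{-2/3}).$$

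For general $\alpha$, global minimality of the symmetric vortex is listed as open in [12]. Its analogue for the planar Ginzburg–Landau model was proved recently [19]. We have not used it for statements i)–iii) or for Eq. (42).

## VI. Conclusion

We have determined the activation energy for switching the polarization of a vortex in the weakly anisotropic Heisenberg model. All free spins were retained and all transition paths were admitted. The barrier approaches $4\pi J$ from below, with a correction of order $\delta^{1/3}$ whose coefficient is given by (10) and (14). It is the Arrhenius exponent of the stochastic Landau-Lifshitz equation for every positive damping.

Every path below $H_0+4\pi J$ passes through a configuration consisting of a vortex and a skyrmion of opposite charge. On the optimal paths constructed here, the energy is largest at a skyrmion radius of order $\delta^{-1/6}$. This is large compared with the lattice constant and small compared with the core radius $r_v\sim\delta^{-1/2}$. The planar vortex, whose excess energy diverges logarithmically, plays no role in this regime.

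We emphasize the limits of the result. It concerns a sample with a frozen rim and a fixed ratio $L/r_v$, and the limit $T\to0$ is taken first. It gives the exponent of the rate but not the prefactor. It makes no statement about $\lambda=0.9$, where $E_{in}-E_{out}$ is only $0.91J$ and Eq. (1) was tested in [2]. The anisotropy at which the planar vortex ceases to be the lowest saddle point remains to be found.
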